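# A short proof of local well-posedness for the diffusive Hamilton–Jacobi equation in a half-space with unbounded data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chabi recently proved local well-posedness, with a blow-up alternative, for $u_t-\Delta u=|\nabla u|^p$ in a half-space. His initial data may have critical growth at infinity and a critical singularity at the boundary. We give a short proof of the full theorem from one maximum principle and one explicit barrier. The maximum principle concerns the linearized operator and needs no bound on its drift. It yields uniqueness, the gradient estimate and the convergence of approximations. No Bernstein estimate is used.

## 1. Introduction

Let $p>1$, $\beta=1/(p-1)$ and $q=1+\beta=p\beta$. Put
$$H=\{x=(x',x_n)\in\mathbb R^n:x_n>0\},\qquad \Gamma_R=\{0<x_n<R\},\qquad Q_T=H\times(0,T).$$
We consider classical solutions, continuous up to the parabolic boundary, of
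$$Pu:=u_t-\Delta u-|\nabla u|^p=0\ \text{ in }Q_T,\qquad u=0\ \text{ on }\partial H,\qquad u(\cdot,0)=u_0. \tag{1}$$

Functions of $s\ge0$ are regarded as functions on $\overline H$ through $s=x_n$. Let $w(s)=(1+s)^q$ and $\|f\|_w=\sup_H|f|/w$. For $p>2$, the singular steady state is
$$U(s)=c_ps^{1-\beta},\qquad c_p=\frac{\beta^\beta}{1-\beta},\qquad -U''=(U')^p.$$
The function classes of [1] are as follows.

- $X$ is the set of $f\in C(\overline H)$ with $f\ge0$, $\|f\|_w<\infty$, and $\sup_{\Gamma_r}f\to0$ as $r\to0$.
- For $p>2$, $X_1$ is the set of $f\in X$ with $\limsup_{s\to0}\sup_{x'}f(x',s)/U(s)<1$.
- $Y_T$ is the set of $u\in C(\overline{Q_T})\cap C^{2,1}(Q_T)$ with $0\le u\le Cw$ for some $C$, and $\sup_{\Gamma_r\times(0,T)}u\to0$ as $r\to0$.

**Theorem 1** (Chabi [1, Theorem 2.1]). *Let $p>2$ and $u_0\in X_1$. There is a unique pair $(T_{\max},u)$, with $T_{\max}\in(0,\infty]$, such that:*

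*(i) for every $T<T_{\max}$, $u$ belongs to $Y_T$ and solves (1);*

*(ii) $|\nabla u|\in L^\infty(\overline{\Gamma_R}\times(\varepsilon,T))$ for all $R>0$ and $0<\varepsilon<T<T_{\max}$;*

*(iii) if $T_{\max}<\infty$, then $\|u(\cdot,t)\|_w+\|\nabla u(\cdot,t)\|_{L^\infty(\Gamma_1)}\to\infty$ as $t\to T_{\max}$.*

### Previous results

For bounded $C^1$ data the local theory is classical [8]. Gladkov, Guedda and Kersner [4] treated growth of order $|x|^q$ on the real line. Da Lio and Ley [3] proved comparison for viscosity solutions with this growth in $\mathbb R^n$.

To my knowledge, the only previous proof of Theorem 1 is the one in [1]. It proves comparison by combining the local Bernstein estimate of Chabi and Souplet [2] with a cut-off penalization and a continuation over short time intervals. It then matches three supersolutions on nested regions, proves a second Bernstein estimate up to the boundary, and recovers the initial data with two further barriers.

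### What is new

The contribution is the proof, which has two ingredients.

1. **One maximum principle** (Lemma 2). A subsolution of critical growth provides an explicit supersolution of its own linearized equation. The resulting lemma replaces both Bernstein estimates, the penalization and continuation argument, and the barriers at $t=0$.
2. **One global barrier** (Lemma 5). Since $P$ is concave, a boundary layer and a growing supersolution can simply be averaged. The condition defining $X_1$ says exactly that the boundary layer can be given a weight $\mu<1$. No matching is needed.

The proof also gives Lipschitz dependence on the data in a weighted norm (Corollary 3) and a stronger form (9) of the blow-up alternative. Section 6 derives the rest of the local theory of [1], namely the case $p\le2$ and the nonexistence theorem. The results of [1] on blow-up asymptotics are not considered here.

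Three ideas are borrowed. The use of convexity in comparison proofs is well established; see [3]. The use of a solution as a Lyapunov function for its own drift is familiar in ergodic control; see [5]. The boundary layer $Z$ below is, up to a rescaling of time, a barrier from [1] with its quadratic term removed. That barrier adapts a device of Porretta and Souplet [7].

### Standard facts

We use two textbook facts, both also used in [1].

**(A) Smooth data.** For $u_0\in C_c^\infty(H)$, problem (1) has a solution on some interval $[0,T^*)$, with $u$ and $\nabla u$ bounded and continuous on $\overline{Q_T}$ for every $T<T^*$. Either $T^*=\infty$, or $|u|+|\nabla u|$ is unbounded on $Q_{T^*}$.

This is the contraction principle applied to Duhamel's formula, using $\|\nabla e^{t\Delta}f\|_\infty\le Ct^{-1/2}\|f\|_\infty$ for the Dirichlet heat semigroup; see [8, Section 35].

**(B) Interior regularity.** If $u\in C^{2,1}$ solves $Pu=0$ in an open set, then $\nabla u\in C^{2,1}$ there. A family of such solutions with $|u|+|\nabla u|$ locally uniformly bounded is precompact in $C^{2,1}_{\rm loc}$.

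This follows from the linear interior $L^r$ and Schauder estimates [6], since $\xi\mapsto|\xi|^p$ is locally $C^{1,\alpha}$.

## 2. The maximum principle

In this section $p>1$ and $T<\infty$. Let $\rho=(1+|x|^2)^{1/2}$, and let $\Sigma_T=(\overline H\times\{0\})\cup(\partial H\times[0,T])$ be the parabolic boundary. The linearization of $P$ at $u$ is
$$L_uh=h_t-\Delta h-p|\nabla u|^{p-2}\nabla u\cdot\nabla h,$$
where the drift is $0$ if $\nabla u=0$. We have
$$L_uu=Pu-(p-1)|\nabla u|^p,\qquad L_u(u-v)\le Pu-Pv,\qquad L_u(\partial_eu)=0\ \text{ if }Pu\equiv0. \tag{2}$$
The first relation is immediate. The second says that the convex function $|\xi|^p$ lies above its tangent plane at $\nabla u$. The third, in which $e\in\mathbb R^n$ is a unit vector, follows by differentiating the equation, as (B) allows.

**Lemma 2.** *Let $u\in C(\overline{Q_T})\cap C^{2,1}(Q_T)$ satisfy $Pu\le0$ and $|u|\le M\rho^q$. Let $h\in C^{2,1}(Q_T)$ be upper semicontinuous on $\overline{Q_T}$, with $\sup h/\rho^q<\infty$. Suppose that, for some $a\ge0$,*
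$$L_uh\le a|\nabla u|\ \text{ in }Q_T,\qquad h\le a\rho^{q+1}\ \text{ on }\Sigma_T.$$
*Then $h\le C_0\,a\,\rho^{q+1}$ in $Q_T$, where $C_0=C_0(n,p,M,T)$.*

*Proof.* Write $L=L_u$ and $G=|\nabla u|$, and set
$$\phi=(M+1)\rho^{q+1}-\rho u,\qquad\text{so that}\qquad \rho^{q+1}\le\phi\le(2M+1)\rho^{q+1}.$$
Below, $C$ depends only on $n,p,M$. Since $|\nabla\rho|\le1$ and $|\Delta\rho|\le n$,
$$|L\rho|\le C(1+G^{p-1}),\qquad |L(\rho^{q+1})|\le C\rho^q(1+G^{p-1}).$$
By (2), $-Lu\ge(p-1)G^p$. Therefore
$$\begin{aligned}
L\phi-G&=-\rho\,Lu+(M+1)L(\rho^{q+1})-u\,L\rho+2\nabla\rho\cdot\nabla u-G\\
&\ge\rho\,\big[(p-1)G^p-C\rho^\beta G^{p-1}-3G-C\rho^\beta\big].
\end{aligned}$$
Young's inequality and $p\beta=q$ give $C\rho^\beta G^{p-1}+3G\le(p-1)G^p+C'\rho^q$. Hence $L\phi>G-\Lambda\phi$ for some $\Lambda=\Lambda(n,p,M)>0$, and $\Phi=e^{\Lambda t}\phi$ satisfies
$$L\Phi>G.$$

Let $b>a$ and $z=h-b\Phi$. Then $Lz<0$ in $Q_T$ and $z\le0$ on $\Sigma_T$. Also $z<0$ for large $|x|$, uniformly in $t$. If $z$ were positive at some $(x_0,t_0)\in Q_T$, it would attain its maximum over $\overline H\times[0,t_0]$ at a point of $H\times(0,t_0]$. At that point $z_t\ge0$, $\nabla z=0$ and $\Delta z\le0$, contradicting $Lz<0$.

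Thus $h\le b\Phi$. Letting $b\downarrow a$ gives the claim with $C_0=(2M+1)e^{\Lambda T}$. ∎

**Corollary 3** (comparison and stability). *Let $u$ be as in Lemma 2. Let $v\in C^{2,1}(Q_T)$ be lower semicontinuous and bounded below on $\overline{Q_T}$, with $Pv\ge0$. Then*
$$\sup_{Q_T}\frac{(u-v)_+}{\rho^{q+1}}\le C_0\sup_{\Sigma_T}\frac{(u-v)_+}{\rho^{q+1}}.$$
*In particular, $u\le v$ on $\Sigma_T$ implies $u\le v$ in $Q_T$, and (1) has at most one solution in $Y_T$.*

*Proof.* By (2), $L_u(u-v)\le0$. Apply Lemma 2 to $h=u-v$, with $a$ equal to the supremum on the right. For the last assertion, note that $w\le2^q\rho^q$. ∎

## 3. The barrier

Let $0<\tau\le1$. A *barrier on $[0,\tau]$* is a function $V=V(x_n,t)\in C^{2,1}(Q_\tau)$, lower semicontinuous on $\overline{Q_\tau}$, such that for some $A,\gamma\ge1$
$$PV\ge0,\qquad 0\le V\le Aw,\qquad V\le At^{-\gamma}x_n\ \text{ in }\Gamma_1\times(0,\tau]. \tag{3}$$
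Semicontinuity is allowed only for the sake of Section 6. For $p>2$ the barrier will be continuous.

**Lemma 4.** *Let $p>1$, $K>0$ and $m\ge0$. There are $\tau=\tau(p,K,m)\in(0,1]$ and a smooth function $W(s,t)$ on $[0,\infty)\times[0,\tau]$ with*
$$PW\ge m,\qquad K(w-1)\le W\le4K(w-1).$$

*Proof.* For $N\ge1$ put
$$\tau=N^{-2},\qquad W=K(1+N^2t)\,g(s),\qquad g=w-1+\frac{1-e^{-Ns}}N.$$
The bounds on $W$ follow from $1\le1+N^2t\le2$ and $0\le(1-e^{-Ns})/N\le s\le w-1$.

Since $g''\le q^2w-Ne^{-Ns}$,
$$\frac{W_t-W_{ss}}K\ge N^2(w-1)+N(1-e^{-Ns})+Ne^{-Ns}-2q^2w\ge(N-2q^2)\,w.$$
Since $0<g'\le(q+1)(1+s)^\beta$, we also have $|W_s|^p\le(2K(q+1))^p\,w$. Hence
$$PW\ge\big[K(N-2q^2)-(2K(q+1))^p\big]\,w,$$
which is at least $m$ for large $N$. ∎

**Lemma 5.** *Let $p>2$, $0\le\mu<1$ and $K>0$. There are $\tau=\tau(p,\mu,K)$ and a barrier $V\in Y_\tau$ on $[0,\tau]$ with*
$$V(\cdot,0)\ge\mu U+(1-\mu)K(w-1).$$

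*Proof.* Define $\sigma(t)\ge0$ by $U(\sigma(t))=t$, and let
$$Z(s,t)=U(s+\sigma(t))-t.$$
Then $Z(\cdot,0)=U$. Each $Z(\cdot,t)$ is a steady state and $\sigma$ is increasing, so $PZ=Z_t\ge-1$. Since $U$ is increasing and concave with $U(0)=0$,
$$0\le Z\le U(s),\qquad Z\le U'(\sigma(t))\,s=C(p)\,t^{-1/(p-2)}s.$$

Take $W$ and $\tau$ from Lemma 4 with $m=\mu/(1-\mu)$, and set
$$V=\mu Z+(1-\mu)W.$$
By convexity of $|\xi|^p$,
$$PV\ge\mu\,PZ+(1-\mu)\,PW\ge0.$$
The bounds on $Z$ and $W$ give the initial inequality and the rest of (3), with $\gamma=\max\{1,1/(p-2)\}$. They also give $0\le V\le U+4K(w-1)$, so $V\in Y_\tau$. ∎

## 4. From a barrier to a solution

**Proposition 6.** *Let $p>1$ and $u_0\in X$. Let $V$ be a barrier on $[0,\tau]$ with $u_0\le V(\cdot,0)$. Then (1) has a solution $u\in C(\overline{Q_\tau})\cap C^{2,1}(Q_\tau)$ with*
$$0\le u\le V,\qquad|\nabla u|\le Ct^{-\gamma}(1+x_n)^{q+1}\quad\text{in }Q_\tau. \tag{4}$$

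*Proof.* **Approximation.** Choose $\varphi_j\in C_c^\infty(H)$ with $0\le\varphi_j\le u_0$ and $\varphi_j\to u_0$ locally uniformly on $\overline H$. For example, mollify $(\chi_ju_0-1/j)_+$ at a sufficiently small scale, where $\chi_j\in C_c(\mathbb R^n;[0,1])$ equals $1$ for $|x|\le j$. Since $u_0=O(\rho^q)$,
$$\sup_H|\varphi_j-u_0|/\rho^{q+1}\to0. \tag{5}$$

Let $u_j$ be the solution with data $\varphi_j$ given by (A), defined on $[0,T_j)$. For $t<\min\{T_j,\tau\}$, Corollary 3 gives $0\le u_j\le V$. Because $u_j$ vanishes on $\partial H$, the last condition in (3) yields, for these $t>0$,
$$|\nabla u_j|\le At^{-\gamma}\quad\text{on }\partial H. \tag{6}$$

**A common existence time.** Suppose $T_j\le\tau$. Use (A) for $t\le T_j/2$ and (6) for $t\ge T_j/2$. This gives a constant $B_j$ that bounds $u_j$ and $|\nabla u_j|$ on $\Sigma_T$ for all $T<T_j$. By (2), Lemma 2 applies with $a=0$ to $h=u_j-B_j$ and to $h=\partial_eu_j-B_j$. So $u_j$ and $|\nabla u_j|$ are bounded by $B_j$ on $Q_{T_j}$, contradicting (A). Hence $T_j>\tau$.

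**The gradient bound.** We now have $0\le u_j\le2^qA\rho^q$ in $Q_\tau$, so the constant $C_0$ of Lemma 2 can be taken independent of $j$. The function $h=t^\gamma\partial_eu_j$ is bounded and continuous on $\overline{Q_\tau}$. By (6), (2) and $t\le1$,
$$h\le A\ \text{ on }\Sigma_\tau,\qquad L_{u_j}h=\gamma t^{\gamma-1}\partial_eu_j\le\gamma|\nabla u_j|.$$
Lemma 2 gives $t^\gamma|\nabla u_j|\le C\rho^{q+1}$ with $C=C_0\max\{A,\gamma\}$. The same argument, with the same constant, applies to every translate of $u_j$ in $x'$. Evaluating at $x'=0$, where $\rho\le1+x_n$, we obtain
$$|\nabla u_j|\le Ct^{-\gamma}(1+x_n)^{q+1}\quad\text{in }Q_\tau. \tag{7}$$

**The limit.** By Corollary 3 and (5), the sequence $u_j/\rho^{q+1}$ is uniformly Cauchy on $\overline{Q_\tau}$. So $u_j$ converges locally uniformly on $\overline{Q_\tau}$ to a continuous function $u$, which takes the required initial and boundary values. By (7) and (B), the convergence also holds in $C^{2,1}_{\rm loc}(Q_\tau)$. Hence $Pu=0$ and (4) holds. ∎

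## 5. Proof of Theorem 1

Call a solution *regular on $[0,T]$* if it belongs to $Y_T$ and its gradient is bounded on $\Gamma_R\times(\varepsilon,T)$ for all $R,\varepsilon>0$. Let $0\le\mu<1$ and $K>0$. By Lemma 5 and Proposition 6, every $f\in X$ with
$$f\le\mu U+(1-\mu)K(w-1) \tag{8}$$
is the initial value of a regular solution on $[0,\tau(p,\mu,K)]$. Membership in $Y_\tau$ follows from $0\le u\le V$ and $V\in Y_\tau$.

**Existence.** Since $u_0\in X_1$, we have $u_0\le\mu U$ in $\Gamma_\delta$ for some $\mu\in(0,1)$ and $\delta>0$. For $x_n\ge\delta$ we have $w\le C_\delta(w-1)$. So $u_0$ satisfies (8) for large $K$.

Let $T_{\max}>0$ be the supremum of those $T$ for which (1) has a regular solution on $[0,T]$. By Corollary 3, these solutions agree on their common intervals. They define a function $u$ satisfying (i) and (ii).

**The blow-up alternative.** Suppose $u(\cdot,t_0)$ satisfies (8) for some $t_0<T_{\max}$. Then a regular solution starts from it and exists on $[t_0,t_0+\tau]$. By Corollary 3, it agrees with $u$ on their common time interval, which has positive length. The two therefore form a regular solution on $[0,t_0+\tau]$, and
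$$T_{\max}\ge t_0+\tau(p,\mu,K).$$
If $T_{\max}<\infty$, it follows that $u(\cdot,t)$ violates (8) for all $t>T_{\max}-\tau(p,\mu,K)$. As $K$ is arbitrary,
$$\lim_{t\to T_{\max}}\ \sup_H\frac{u(\cdot,t)-\mu U}{w-1}=\infty\qquad\text{for every }\mu\in[0,1). \tag{9}$$
Now $w-1\ge x_n$ everywhere, and $w-1\ge w/2$ for $x_n\ge1$. Since $u=0$ on $\partial H$,
$$\sup_H\frac{u(\cdot,t)}{w-1}\le\|\nabla u(\cdot,t)\|_{L^\infty(\Gamma_1)}+2\|u(\cdot,t)\|_w.$$
So (iii) follows from (9) with $\mu=0$.

**Uniqueness.** Let $(\tilde T,\tilde u)$ also satisfy (i)–(iii). Then $\tilde T\le T_{\max}$ by the definition of $T_{\max}$, and $\tilde u=u$ on $[0,\tilde T)$ by Corollary 3. If $\tilde T<T_{\max}$, then (i) and (ii) for $u$ contradict (iii) for $\tilde u$. Hence $\tilde T=T_{\max}$. ∎

## 6. The rest of the local theory

This section is not needed for Theorem 1. Corollary 3 already contains the uniqueness statement [1, Proposition 2.1]. The two remaining local results of [1] follow from the same tools.

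**Theorem 7** ([1, Theorem 2.2]). *Let $1<p\le2$ and $u_0\in X$. Then the conclusion of Theorem 1 holds, with $\|u(\cdot,t)\|_w\to\infty$ in (iii).*

*Proof.* Let $E(s,t)=\operatorname{erf}\big(s/(2\sqrt t)\big)$, with $E(s,0)=1$ for $s>0$ and $E(0,0)=0$. For $\ell>0$ put
$$Z=\log\big(1+(e^\ell-1)E\big).$$
This function is lower semicontinuous, and $0\le Z\le\min\{\ell,\,C_\ell\,t^{-1/2}s\}$. Since $E$ solves the heat equation, $PZ=Z_s^2-|Z_s|^p\ge-1$.

Take $W$ from Lemma 4 with $m=1$. As in Lemma 5, $V_{\ell,K}=(Z+W)/2$ is a barrier, now with $\gamma=1$. Its time interval $[0,\tau_K]$ does not depend on $\ell$, and
$$V_{\ell,K}(\cdot,0)\ge\tfrac12\big(\ell+K(w-1)\big)\quad\text{in }H.$$
With $\ell=K>2\|u_0\|_w$, Proposition 6 gives a solution $u$ on $[0,\tau_K]$ satisfying (4).

To see that $u\in Y_{\tau_K}$, let $\eta>0$. Since $u_0\in X$, we have $u_0\le V_{\eta,K'}(\cdot,0)$ for some $K'$. Corollary 3 gives $u\le\eta/2+2K'(w-1)$ for $t\le\min\{\tau_K,\tau_{K'}\}$. For later times, (4) gives $u\le C_\eta x_n$ in $\Gamma_1$. As $\eta$ is arbitrary, $\sup_{\Gamma_r\times(0,\tau_K)}u\to0$ as $r\to0$.

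Thus a regular solution exists for a time depending only on $p$ and an upper bound for $\|u_0\|_w$. The argument of Section 5 now applies, with (8) replaced by $2\|f\|_w<K$. ∎

**Theorem 8** (a quantitative form of [1, Theorem 2.3]). *Let $p>1$, and let $u\ge0$ solve (1) on $[0,T)$. If $u_0\ge kx_n^q$ for $x_n\ge R$, where $k,R>0$, then*
$$T\le\theta:=\beta q^{-p}k^{1-p}.$$
*In particular, no nonnegative solution exists if $u_0/x_n^q\to\infty$ as $x_n\to\infty$, uniformly in $x'$.*

*Proof.* The function $\underline u=k(1-t/\theta)^{-\beta}x_n^q$ satisfies $\underline u_t=|\nabla\underline u|^p$ and $\Delta\underline u\ge0$, so $P\underline u\le0$. Suppose $T>\theta$. Corollary 3, applied on $Q_{T'}$ for each $T'<\theta$, gives
$$u(x',x_n+R,t)\ge\underline u(x,t)\quad\text{in }Q_\theta.$$
The right side tends to infinity as $t\to\theta$, contradicting the continuity of $u$. ∎

## References

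[1] L. D. Chabi, *Local existence and blow-up behavior for the diffusive Hamilton–Jacobi equation in a half-space with unbounded initial data*, arXiv:2606.25624 (2026).

[2] L. D. Chabi and Ph. Souplet, *Classification of entire and ancient solutions of the diffusive Hamilton–Jacobi equation*, arXiv:2507.12214 (2025).

[3] F. Da Lio and O. Ley, *Uniqueness results for convex Hamilton–Jacobi equations under $p>1$ growth conditions on data*, arXiv:0810.1435 (2008).

[4] A. Gladkov, M. Guedda and R. Kersner, *A KPZ growth model with possibly unbounded data: correctness and blow-up*, Nonlinear Anal. 68 (2008).

[5] N. Ichihara, *Recurrence and transience of optimal feedback processes associated with Bellman equations of ergodic type*, SIAM J. Control Optim. 49 (2011).

[6] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

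[7] A. Porretta and Ph. Souplet, *The profile of boundary gradient blow-up for the diffusive Hamilton–Jacobi equation*, Int. Math. Res. Not. (2017).

[8] P. Quittner and Ph. Souplet, *Superlinear Parabolic Problems: Blow-up, Global Existence and Steady States*, 2nd ed., Birkhäuser, 2019.
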